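\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\msh}{\mu sh}
\newcommand{\mhom}{\mu hom}
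\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[Fukaya categories and crepant resolutions]{Microlocal Fukaya categories and crepant resolutions of symplectic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a categorical form of the open crepant resolution conjecture for hyperk\"ahler quotient singularities. Let $\cX$ be an exact symplectic orbifold which, near its singular locus, is the real part of a holomorphic symplectic orbifold, and let $Y$ be a crepant resolution. We show that the microlocal Fukaya categories of $\cX$ and $Y$ are equivalent once $Y$ carries a $B$-field whose values on the exceptional curves are the roots of unity of Ruan's conjecture. This holds in every dimension, for all isotropy groups and for arbitrary stops. In real dimension four it covers Weinstein orbifolds with ADE singularities and trivial canonical bundle, with no global complex structure required. The equivalence is local over the singular space, and is the identity away from the singularities.
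\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ruan's \emph{crepant resolution conjecture} (CRC) \cite{Ruan} compares the quantum cohomology of a Gorenstein orbifold $\cX$ with that of a crepant resolution $Y$. It predicts that the two agree once the quantum parameters of the exceptional curves have been analytically continued to certain roots of unity. Chan, Cho, Lau and Tseng \cite{CCLT} formulated an open string counterpart for toric orbifolds, in terms of disc potentials, and proved it for $\mathbb{P}(1,\ldots,1,n)$. A disc potential describes one family of Lagrangian tori. In a remark in their introduction, these authors suggested a statement that should lie behind it and should involve all Lagrangians, with no torus action.

\begin{conjecture}[Categorical open CRC, \cite{CCLT}]\label{conj}
Suitable versions of the Fukaya categories of $\cX$ and $Y$ become equivalent after analytic continuation in the quantum parameters.
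\end{conjecture}

In this paper we prove a precise form of this conjecture for all quotient singularities of hyperk\"ahler type. For these singularities the real part of the holomorphic symplectic form is a symplectic form on both spaces, and the exceptional curves have area zero. Their quantum parameters are then carried by a $B$-field $b\in H^2(Y;\C^*)$, which may take any value. So the analytic continuation is built into the family of $b$-twisted categories, and the problem is to show that the orbifold category is the member of this family at Ruan's point.

\begin{defn}\label{def:setting}
Let $(\cX,\lambda)$ be an effective real analytic exact symplectic orbifold with coarse space $X$. We call it \emph{holomorphic near its singular locus} if a neighborhood $\mathcal U$ of that locus has a complex structure and a holomorphic $1$-form $\theta$ such that $d\theta$ is nondegenerate and $\lambda=\operatorname{Re}\theta$. A \emph{crepant resolution} is a map $\pi:Y\to X$ which is an isomorphism over the regular locus and a locally projective crepant resolution over $\mathcal U$.
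\end{defn}

The form $\lambda$ extends to $Y$ and makes it an exact symplectic manifold. Along a stratum of complex codimension two, $X$ has a transversal singularity $\C^2/\Gamma$. The fiber of $\pi$ over such a point is a union of curves $C_\rho$, indexed by the nontrivial irreducible representations $\rho$ of $\Gamma$. There is a unique exceptional $\Q$-divisor $D$ on $Y$ with $D\cdot C_\rho=\dim\rho/|\Gamma|$ for all these curves. We put
\begin{equation}\label{eq:beta}
\beta=\exp(2\pi i[D])\in H^2(Y;\C^*),\qquad\text{so that}\quad \beta(C_\rho)=e^{2\pi i\dim\rho/|\Gamma|}.
\end{equation}
These are the roots of unity of the closed CRC for ADE singularities \cite{BG}.

We use the microlocal model of the Fukaya category, due to Nadler and Shende \cite{NS}. It attaches to an exact symplectic manifold or orbifold $M$ a sheaf of categories on $M\times\R$, whose objects are called microsheaves. Let $\cS_{M\times\R}$ denote the microsheaves with subanalytic Legendrian support. The construction needs grading and orientation data, called Maslov data. We fix any such data on $\cX$ which over $\mathcal U$ are the canonical ones of a holomorphic symplectic orbifold. They induce Maslov data on $Y$.

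\begin{theorem}\label{main}
Let $\cX$ and $\pi:Y\to X$ be as in Definition \ref{def:setting}. There is an equivalence of sheaves of categories on $X\times\R$,
$$\Theta:\ \pi_*\cS^{\beta}_{Y\times\R}\ \xrightarrow{\ \sim\ }\ \cS_{\cX\times\R}.$$
It is the identity over the regular locus, and $\supp\Theta(H)=\pi(\supp H)$.
\end{theorem}

Suppose now that $\cX$ is a Liouville orbifold. Let $Z\subset\cX$ be a closed, conic, subanalytic isotropic set containing the core; thus $Z$ is the union of the core and the cone over a stop. The \emph{microlocal wrapped Fukaya category} $\cW(\cX,Z)$ is the category of compact objects among microsheaves supported on $Z\times\{0\}$.

\begin{corollary}\label{cor:wrapped}
For every such $Z$ there is an equivalence
$$\cW(Y,\pi^{-1}Z;\beta)\simeq\cW(\cX,Z).$$
These equivalences commute with stop removal. They identify the linking discs at smooth points of $Z$ in the regular locus, and these discs split-generate both categories.
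\end{corollary}

In real dimension four the hypothesis of Definition \ref{def:setting} is only a normalization near finitely many points. So Corollary \ref{cor:wrapped} applies to Weinstein four-orbifolds with ADE singularities and trivial canonical bundle, and $Y$ is obtained by gluing in Milnor fibers (Subsection \ref{ss:four}).

In \cite{CCLT} the specialization to roots of unity is explained by the vanishing of the counts of discs that meet the exceptional divisors. Theorem \ref{main} has a consequence of the same kind: \emph{at the value $\beta$, no nonzero object on $Y$ is supported in the exceptional locus.}

Let us compare with earlier work. Closest to ours is the recent paper of Lekili \cite{Lek}. He computes, by Floer theory, the wrapped Fukaya category of the minimal resolution of $T^*E/G$ for an elliptic curve $E$. He finds that it agrees with the equivariant category of $T^*E$ at special parameter values, and points out the parallel with Ruan's conjecture. Wrapped Fukaya categories of global quotients, and their relation to Hecke algebras, are studied in \cite{HKTY}. For coherent sheaves, the analogue of our local statement is the McKay equivalence of \cite{BKR,BK2}. For objects with \emph{holomorphic} support it is related to the localization theory of Cherednik algebras \cite{GS,KR}. The objects of a Fukaya category have arbitrary real Lagrangian support, and this is the case that we must treat.

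The proof has three parts. First, we show that a microsheaf $K$ on the correspondence $Y\times_X\cX$ defines a pair of adjoint functors. Composition of microsheaves has been developed in general by Li, Nadler and Shende \cite{LNS}; we give a direct proof of the local adjunction that we need, by a variant of Guillermou's doubling \cite{Gui}. Second, we prove that \emph{every} constructible $K$ which is the diagonal over the regular locus gives an equivalence. Here involutivity gives full faithfulness, and Calabi--Yau duality gives essential surjectivity. The second step is modeled on the use of Serre duality in \cite{BKR} and of quantum dimensions in \cite{CR}. Third, we construct such a $K$. It comes from Losev's classification of quantizations \cite{Lo2} through the microlocal Riemann--Hilbert correspondence \cite{CKNS2}, and this is where $\beta$ appears.

\medskip
\noindent\textbf{Example: $\cX=[\C^2/\pm1]$.} Here $Y=T^*S^2$ and $\beta(S^2)=-1$, which is the value $Q_1=-1$ found in \cite{CCLT} for $\mathbb{P}(1,1,2)$. Take $Z=\{0\}$. The orbifold category is zero. Microsheaves on $\pi^{-1}Z=S^2$ are $b$-twisted local systems, and these vanish for $b\neq1$ but not for $b=1$. So the $B$-field cannot be omitted.

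Now let $Z$ be a complex line. The orbifold category is generated by two orthogonal objects, the line with its two equivariant structures. The set $\pi^{-1}Z$ is the union of $S^2$ and a cotangent fiber. The twisted sheaves with this microsupport are generated by a skyscraper and by a local system of rank one on its complement. For $b\neq1$ these two objects are orthogonal, and their monodromies around the cotangent fiber have ratio $b^{\pm1}$. On the orbifold the ratio is $-1$. Hence $b=-1$ is the only value for which an equivalence can be the identity over the regular locus. \hfill$\square$

\begin{remark}\label{rem:scope}
We state what is not proved here.
\begin{enumerate}
\item All our results concern the microlocal model. For stably polarized Weinstein manifolds, Ganatra, Pardon and Shende \cite{GPS} identify it with the Floer-theoretic wrapped category. We neither prove nor use the extension of that comparison to $B$-fields and orbifolds.
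\item Closed symplectic orbifolds are not covered. Nor are crepant resolutions, such as $K_{\mathbb{P}^2}\to\C^3/\mu_3$, that are not of hyperk\"ahler type.
\end{enumerate}
\end{remark}

Section \ref{s:prelim} collects the results that we quote. Section \ref{s:transform} constructs the adjoint functors, and Section \ref{s:comparison} proves that they are equivalences. In Section \ref{s:kernel} we construct the kernel and prove Theorem \ref{main} and Corollary \ref{cor:wrapped}. Section \ref{s:examples} gives examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Microsheaves}
All sheaves are complexes of $\C$-vector spaces, possibly unbounded, and all functors are derived. Let $M$ be a real analytic cooriented contact manifold of dimension $2N+1$ with Maslov data. Nadler and Shende \cite{NS} define a sheaf $\msh_M$ of stable $\infty$-categories on $M$. It is functorial for local contactomorphisms preserving the data, so it is also defined on orbifolds, by descent. It can be twisted by a $\C^*$-gerbe. There is an external product $\boxtimes$ with values in microsheaves on the contact product; see also \cite{LNS}.

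In a Darboux chart $\Omega\subset S^*B$, the sheaf $\msh_M$ is the sheafification of the quotients of the category of sheaves on $B$ by those with no microsupport in a given open set. In particular, each microsheaf is represented by a sheaf near each point. The sheaf of morphisms is the functor $\mhom$ of \cite{KS}, and $\boxtimes$ is the usual external product.

We write $\cS_M\subset\msh_M$ for the subsheaf of objects whose support is subanalytic and isotropic. We shall use the following facts.

\begin{enumerate}
\item[(S1)] \emph{Involutivity} \cite[Theorem 6.5.4, \S8.3]{KS}. If the support of a microsheaf lies in a subanalytic isotropic set, then it is subanalytic and of pure dimension $N$, or empty.

\item[(S2)] \emph{Reduction} \cite[\S6.6]{KS}. Let $\Sigma\subset M$ be a regular coisotropic submanifold and $M'\subset\Sigma$ a slice to its foliation. Microsheaves near $M'$ with support in $\Sigma$ are equivalent to microsheaves on $M'$.

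\item[(S3)] \emph{Microstalks} \cite[\S7.5]{KS}. A germ $L$ of smooth Legendrian carries an object $T$ of rank one, and $\mhom(T,T)=\C_L$. Suppose that $L$ meets $\supp H$ at a smooth point, and that the two tangent spaces meet in $0$. At this point $\mhom(T,H)$ is, up to shift, the microstalk of $H$, which is nonzero; and $\mhom(H,T)$ is its dual. We call $H\in\cS_M$ \emph{constructible} if its microstalks are finite dimensional. Such an object is locally represented by an $\R$-constructible sheaf, as one sees by putting its support in generic position and applying the cut-off \cite[Proposition 5.2.3]{KS}.

\item[(S4)] \emph{Duality} \cite[Proposition 8.4.14, \S9.4]{KS}. Let $A$ and $A'$ be constructible on a small chart. There is a trace $\tr_A:\mhom(A,A)\to\omega_M[-N]$ with values in the dualizing complex, and
$$\mhom(A,A')\otimes\mhom(A',A)\to\omega_M[-N],\qquad a\otimes a'\mapsto\tr_A(a'a),$$
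is a perfect pairing. The class $\tr_A(\id)$ is the characteristic cycle of $A$. Suppose that the grading comes from an $SU(N)$-structure on the contact distribution. Then an object of rank one grades, and hence orients, its support. Its characteristic cycle is this orientation, up to a sign that depends only on the chart.

\item[(S5)] \emph{Continuation} \cite{GKS,Kuo}. Let $h\geq0$ be a compactly supported contact Hamiltonian on $S^*B$, with flow $T_s$. The flow acts on sheaves, moving their microsupports by $T_s$. For $s\geq0$ there is a natural morphism $\mathsf H\to T_s\mathsf H$. Its cone has compact support, and its microsupport outside the zero section lies in $\supp h$.
\end{enumerate}

\subsection{Complex contactizations}
Let $M$ be a complex manifold with a holomorphic $1$-form $\theta$ such that $d\theta$ is nondegenerate. We write
$$\bM=M\times\C\times S^1,\qquad \alpha=\operatorname{Re}\big(\tau(dt+\theta)\big),\quad t\in\C,\ |\tau|=1.$$
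This real contact manifold is a circle bundle over the complex contact manifold $M\times\C$. Its contact distribution has a natural $SU$-structure, and it has canonical Maslov data \cite{CKNS1}. Adding an exact form to $\theta$ amounts to a change of the coordinate $t$. By (S2),
\begin{equation}\label{eq:real}
\cS_{M\times\R}\ \simeq\ \{H\in\cS_{\bM}:\ \supp H\subset\{\operatorname{Im}t=0\}\}\big|_{\tau=1}.
\end{equation}

A constructible microsheaf on $\bM$ is \emph{perverse} if its support is the preimage of a complex Legendrian in $M\times\C$ and its microstalks lie in degree zero. We quote two results.

\begin{enumerate}
\item[(P1)] \cite{CKNS1}, \cite[\S10.3]{KS}. If $A$ and $A'$ are perverse, then $\mhom(A,A')$ is a shifted perverse sheaf. In particular it vanishes in negative degrees, and its sections of degree zero extend uniquely across analytic subsets of codimension at least two in the Legendrian.
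\item[(P2)] \cite[Theorem 1.1]{CKNS2}. There is a canonical equivalence of stacks between perverse microsheaves and regular holonomic modules over Kashiwara's microdifferential algebroid \cite{Kas} on $M\times\C$.
\end{enumerate}
Any sheaf of microdifferential algebras with an anti-involution acting by $(-1)^m$ on symbols of order $m$ represents Kashiwara's algebroid \cite{Kas,DK}. A holonomic module is regular if it is so at the generic points of its support, and for regular holonomic modules formal and convergent operators give the same category \cite{KK}.

Write $M^-$ for $(M,-\theta)$. A \emph{kernel} on $M_1\times M_2^-$ is a microsheaf on its complex contactization with support in $\{t=0\}$. By (S2) we may also view it as a microsheaf on the contact product of $\bM_1$ and the opposite of $\bM_2$. There it is supported where the coordinates $t$ and $\tau$ and the contact forms of the two factors agree. The canonical bundle of $M$ is trivialized by a power of $d\theta$. So the diagonal of $M\times M^-$ carries a natural perverse kernel $\Delta_M$ of rank one. In a chart it is a shift of the constant sheaf on the diagonal.

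\subsection{Local structure of the resolution}

\begin{lemma}\label{lem:local}
Near each point of $\mathcal U$, the map $\pi$ is isomorphic to a $\C^*$-equivariant projective crepant resolution $Y_0\to V/G$, where $V$ is a symplectic vector space and $G\subset Sp(V)$ is finite. The form $\theta$ extends holomorphically to $Y$, and $d\theta$ is nondegenerate there. The variety $Y_0$ is simply connected. The exceptional divisors span $H^2(Y_0;\Q)$, and a class is determined by its degrees on the curves $C_\rho$.
\end{lemma}
\begin{proof}
The equivariant Darboux theorem gives the chart $V/G$. By \cite{IR}, the crepant divisors are the monomial valuations of the elements of age one. In $Sp(V)$ these elements have fixed spaces of codimension two. So the exceptional divisors come from the transversal ADE singularities, and their valuations are homogeneous.

Since $V/G$ is $\Q$-factorial, some exceptional divisor is relatively ample. Thus $\pi$ is the blow-up of an ideal defined by inequalities on these valuations, and this ideal is homogeneous. This gives $Y_0$. The symplectic form extends nondegenerately by crepancy. The form $\theta$ is half the contraction of $d\theta$ with the Euler field, plus the differential of an invariant function, so it extends too.

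Simple connectivity is \cite[Theorem 7.8]{Kol}. The last assertion holds because the singularities are rational, the class group of $V/G$ is finite, and Cartan matrices are invertible.
\end{proof}

The numbers $\dim\rho$ are invariant under the monodromy along a stratum. Hence the divisor $D$ in \eqref{eq:beta} exists and is unique. We regard $\beta$ as the gerbe of $k$-th roots of $\mathcal O(kD)$, for $k$ sufficiently divisible. The canonical meromorphic section of $\mathcal O(kD)$ trivializes it outside the exceptional locus.

\section{Integral transforms of microsheaves}\label{s:transform}

In this section and the next we work in a chart. So $V$ is a $G$-invariant open subset of a symplectic vector space, $X=V/G$, and $\pi:Y\to X$ is a crepant resolution. Let $V^\circ$ be the locus where $G$ acts freely, and put $\cL=Y\times_XV$. Taking products with $\C\times S^1$ gives a cartesian square
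$$\begin{array}{ccc}
\bL&\xrightarrow{\ q\ }&\bV\\
{\scriptstyle p}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\varpi}\\
\bY&\xrightarrow{\ \pi\ }&\bX
\end{array}$$
in which $p$ and $\varpi$ are finite and $q$ and $\pi$ are proper.

The closure of $V^\circ$ in $\cL$ is $G$-invariant and surjects onto $Y$, so it is all of $\cL$. Therefore $p^*\alpha=q^*\alpha$ on every submanifold of $\bL$ \cite[\S8.2]{KS}. It follows that the fibers of $\pi$ are isotropic, and that $qp^{-1}$ and $pq^{-1}$ preserve subanalytic isotropic sets.

\begin{defn}
An \emph{admissible kernel} is a $G$-equivariant constructible kernel $K$ on $Y\times V^-$, twisted by $\beta$ and supported on $\cL$, together with an equivariant isomorphism from its restriction over $V^\circ$ to the diagonal kernel.
\end{defn}

Fix such a $K$. For microsheaves $F$ on $\bV$ and $H$ on $\bY$, the latter twisted by $\beta$, set
$$\cB(F,H)=\mhom(K\boxtimes F,\ H\boxtimes\Delta_V).$$
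This is supported on a copy of $\bL$, and we regard it as a sheaf on $\bL$. It involves no choice of charts.

\begin{prop}\label{prop:transform}
There are morphisms of sheaves of categories
$$\Phi_0:\varpi_*\cS_{\bV}\to\pi_*\cS^\beta_{\bY},\qquad\Psi_0:\pi_*\cS^\beta_{\bY}\to\varpi_*\cS_{\bV}$$
characterized by isomorphisms
$$\mhom(\Phi_0F,-)\simeq p_*\cB(F,-),\qquad\mhom(-,\Psi_0H)\simeq q_*\cB(-,H)$$
of functors on all locally defined microsheaves. We have $\supp\Phi_0F\subset pq^{-1}(\supp F)$ and $\supp\Psi_0H\subset qp^{-1}(\supp H)$, and
\begin{equation}\label{eq:adj}
\pi_*\mhom(\Phi_0F,H)\simeq\varpi_*\mhom(F,\Psi_0H).
\end{equation}
\end{prop}
\begin{proof}
Representing objects are unique up to contractible choice. So their existence is a local question, and they are automatically functorial. The support estimates hold because an object representing the zero functor is zero. By (S1) they show that the representing objects lie in $\cS$. Both sides of \eqref{eq:adj} are the direct image of $\cB(F,H)$ on $\bX$. It remains to prove representability.

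We treat $q_*\cB(-,H)$ near a point $v\in\bV$. The functor $p_*\cB(F,-)$ is treated in the same way, with the roles of $\bY$ and $\bV$ exchanged.

\medskip\noindent\emph{Step 1: objects with small support.}
Choose Darboux charts $\Omega_1\subset\bY$ and $\Omega_2\ni v$ that respect the contact forms. Thus $\Omega_i\subset S^*B_i$, where $B_i$ is a product of a vector space and a line with coordinate $t_i$, and the dual coordinate $\tau_i$ is positive on $\Omega_i$. The contact forms agree on the support of $K$. So, if the charts are small, (S2) shows that $K$ is represented on $\Omega_1\times\Omega_2$ by a sheaf $\mathsf K$ on $B_1\times B_2$ that depends on $t_1,t_2$ only through $t_1-t_2$. In particular $\tau_1+\tau_2=0$ on its microsupport.

Suppose that $H$ is represented by a compactly supported sheaf $\mathsf H$ whose microsupport outside the zero section lies in $\Omega_1$. Let $p_i:B_1\times B_2\to B_i$ be the projections. We claim that $q_*\cB(-,H)$ is represented on $\Omega_2$, up to shift, by $p_{2*}\sHom(\mathsf K,p_1^!\mathsf H)$.

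For a sheaf $\mathsf F$ on $B_2$, consider the external $\sHom$ from $\mathsf K\boxtimes\mathsf F$ to $\mathsf H$. It is a sheaf $\mathsf R$ on $B_1\times B_2\times B_2\times B_1$, with coordinates $(b_1,b_2,b_2',b_1')$. Let $S=\{b_1=b_1',\ b_2=b_2'\}$. Up to shift,
$$\mu_S\mathsf R=\mhom(\mathsf K\boxtimes\mathsf F,\ \mathsf H\boxtimes\C_{\Delta}),$$
where $\Delta$ is the diagonal of $B_2\times B_2$. Now restrict $\mathsf R$ to $\{b_1=b_1'\}$, using the exceptional inverse image, and push forward along $B_1$. The microlocalization of the result along $\Delta$ is $\mhom(\mathsf F,p_{2*}\sHom(\mathsf K,p_1^!\mathsf H))$.

The restriction is non-characteristic. Indeed, a covector of $\mathsf K$ with zero component on $B_2$ has $\tau_1=0$, whereas nonzero covectors of $\mathsf H$ have $\tau_1>0$. The pushforward is proper on the support. Microlocalization commutes with both operations, by \cite[Theorem 6.7.1 and Proposition 4.3.4]{KS}. So we obtain the direct image of $\mu_S\mathsf R$ on $T^*B_2$. A point of $\supp\mu_S\mathsf R$ over $\Omega_2$ has $\tau_1\neq0$, so it lies over $\Omega_1$. There $\mu_S\mathsf R$ is $\cB(F,H)$, and the claim follows.

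For the other functor one restricts to $\{b_2=b_2'\}$ and pushes forward along $B_2$. The corepresenting object is $p_{1!}(\mathsf K\otimes p_2^{-1}\mathsf F)$.

\medskip\noindent\emph{Step 2: reduction to Step 1.}
Let $P=\pi^{-1}(\varpi(v))$, a compact subanalytic isotropic set, and triangulate it. For the induction we allow any $H$, defined near $P$, whose support lies in a countable union of smooth isotropic submanifolds. Suppose that $P\cap\supp H$ lies in a compact subpolyhedron $\Pi\subset P$ of dimension $d$. We use induction on $d$. If $\Pi$ is empty, the functor vanishes near $v$, because $q$ is proper.

Otherwise, subdivide $\Pi$ so that each closed $d$-simplex $\sigma$ lies in a chart $\Omega_1$ as in Step 1, on which $H$ is represented by a sheaf $\mathsf H_\sigma$. Choose a Hamiltonian $h_\sigma\geq0$, compactly supported in this chart, which is positive on the open simplex and satisfies $\Pi\cap\supp h_\sigma=\sigma$. Let $T_s$ be its flow.

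By Sard's theorem, the lengths of the Reeb chords of $\alpha/h_\sigma$ between two isotropic submanifolds form a null set. So we can choose $s>0$ such that $T_s$ takes no point of $\supp H\cap\{h_\sigma>0\}$ into $P$. Let $A_\sigma$ be the fiber of $\mathsf H_\sigma\to T_s\mathsf H_\sigma$. By (S5) it is an object of the kind treated in Step 1. It extends by zero outside the chart, and it comes with a morphism $A_\sigma\to H$. Put
$$H'=\operatorname{cone}\Big(\bigoplus_\sigma A_\sigma\to H\Big).$$

At a point of the open simplex $\sigma$, the object $H'$ is $T_s\mathsf H_\sigma$, which vanishes there by the choice of $s$. At a point of $P\setminus\Pi$, the objects $H$ and $A_\sigma$ all vanish. Here we use the choice of $s$ again, and the fact that $T_s$ fixes the zeros of $h_\sigma$. Hence $P\cap\supp H'$ lies in the $(d-1)$-skeleton of $\Pi$.

The functors attached to $H'$ and to the $A_\sigma$ are therefore representable near $v$. A cone of representable functors is representable, so the same holds for $H$.
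\end{proof}

Since $K$ is equivariant, $\Psi_0$ lifts to a functor
$$\Psi_K:\pi_*\cS^\beta_{\bY}\to(\varpi_*\cS_{\bV})^G.$$
Its left adjoint $\Phi_K$ sends $F$ to the coinvariants of $\Phi_0F$. For the diagonal kernel, Step 1 shows that the transforms are locally shifts of the identity. So over $V^\circ$, the functors $\Psi_0$ and $\Phi_0$ are, up to a local equivalence, pullback and pushforward along a $G$-covering. In particular $\Phi_K$ and $\Psi_K$ are inverse equivalences there.

\section{A comparison theorem}\label{s:comparison}

\begin{theorem}\label{thm:comparison}
For every admissible kernel $K$, the functor $\Psi_K$ is an equivalence of sheaves of categories.
\end{theorem}

Let $\dim\bY=\dim\bV=2N+1$. A \emph{test disc} at $y\in\bY$ is a germ $L$ of analytic Legendrian which meets the fiber $\pi^{-1}(\pi(y))$ only at $y$, and which is not contained in the exceptional locus.

A Legendrian germ whose tangent space is a general Lagrangian subspace of the contact hyperplane is a test disc. Indeed, the fiber is isotropic, so its tangent cone lies in the contact hyperplane and has dimension at most $N$. The symplectic group acts transitively on rays, so a general Lagrangian subspace meets this cone only in $0$. For the same reason it is not contained in the tangent cone of the exceptional locus. We may also require it to be complementary to any given Lagrangian subspace.

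If $U$ is a small neighborhood of $\pi(y)$, then $L\cap\pi^{-1}(U)$ is closed in $\pi^{-1}(U)$. So an object $T$ of rank one on $L$ is a section of $\pi_*\cS^\beta_{\bY}$ over $U$. The support of $\Psi_0T$ lies in $qp^{-1}(L)$. Outside a subset of dimension less than $N$, this set lies over $V^\circ$, where $\Psi_0T$ has rank one. Hence $\Psi_0T$ is constructible.

\begin{prop}\label{prop:split}
Let $T$ be an object of rank one on a test disc at $y$. Over a neighborhood of $\pi(y)$, the counit $\varepsilon:\Phi_0\Psi_0T\to T$ has a right inverse.
\end{prop}
\begin{proof}
Put $F=\Psi_0T$ and $E=\Phi_0F$. We first check that $E$ is constructible. At a smooth point of $\supp E$, choose a test disc transverse to $\supp E$, with an object $T'$ of rank one. By (S3), the dual of the microstalk of $E$ is a stalk of
$$\pi_*\mhom(E,T')\simeq\varpi_*\mhom(F,\Psi_0T').$$
This stalk is finite dimensional, because $F$ and $\Psi_0T'$ are constructible.

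The sheaves $\mhom(T,E)$ and $\mhom(E,T)$ are supported on $L$, which is finite over $\bX$. So it is enough to consider them on a small chart around $y$. By (S4) and Verdier duality, $\pi_*\mhom(T,E)$ is the dual of $\pi_*\mhom(E,T)$ with values in $\omega_{\bX}[-N]$.

Shrinking the chart $V/G$, we may assume that $\varpi^{-1}(\pi(y))$ is a single point. The trace of $F$ in a chart around that point gives a morphism
$$\phi:\ \pi_*\mhom(E,T)\simeq\varpi_*\mhom(F,F)\xrightarrow{\ \tr_F\ }\varpi_*\omega_{\bV}[-N]\to\omega_{\bX}[-N].$$
Therefore there is a morphism $s:T\to E$ such that $\phi(a)=\pi_*\tr_T(as)$ for all local sections $a$ of $\pi_*\mhom(E,T)$. Take $a=\varepsilon$, which corresponds to $\id_F$ under \eqref{eq:adj}. We get
\begin{equation}\label{eq:trace}
\pi_*\tr_T(\varepsilon s)=\varpi_*\tr_F(\id_F).
\end{equation}

We evaluate \eqref{eq:trace} at the image of a point of $L$ outside the exceptional locus. Near its $|G|$ preimages in $\bV$, the object $F$ has rank one. It is equivariant, and $G$ preserves the $SU$-structure. By (S4), $G$ therefore preserves the orientations of these $|G|$ branches given by the characteristic cycle. So the right hand side of \eqref{eq:trace} is $\pm|G|$ times the fundamental class of $L$, which is not zero.

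Finally, $\varepsilon s$ is a section of $\mhom(T,T)=\C_L$, that is, a scalar. We have just shown that this scalar is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
\emph{Step 1: $\Phi_K$ is fully faithful.} Let $F$ be equivariant. The unit $F\to\Psi_K\Phi_KF$ is an isomorphism over $V^\circ$. By Proposition \ref{prop:transform}, its cone is supported in the union of the sets $\supp F\cap\bV^g$ with $g\neq1$. The fixed locus $\bV^g$ is a contact submanifold of dimension less than $2N+1$. So its isotropic subsets have dimension less than $N$. By (S1) the cone is zero.

\emph{Step 2: $\Psi_K$ is conservative.} Suppose that $H\neq0$ and $\Psi_0H=0$ over some open set. Choose a smooth point $y$ of $\supp H$ and a test disc at $y$ transverse to $\supp H$, with an object $T$ of rank one. By \eqref{eq:adj},
$$\pi_*\mhom(\Phi_0\Psi_0T,H)\simeq\varpi_*\mhom(\Psi_0T,\Psi_0H)=0.$$
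By Proposition \ref{prop:split}, $\pi_*\mhom(T,H)$ is a direct summand of the left hand side near $\pi(y)$. But its stalk at $\pi(y)$ is the microstalk of $H$ at $y$, which is nonzero. This is a contradiction.

By Step 1, $\Psi_K$ sends the counit $\Phi_K\Psi_KH\to H$ to an isomorphism. By Step 2, the counit is an isomorphism.
\end{proof}

\section{The kernel and the crepant resolution theorem}\label{s:kernel}

\subsection{Existence in a chart}
Let $Y_0\to V/G$ be as in Lemma \ref{lem:local}, and take for $\theta$ the primitive defined by the $\C^*$-action. For each $\nu\in H^2(Y_0;\C)$ there is a graded quantization $\cD_\nu$ of $Y_0$ over $\C[[\hbar]]$ with period $\nu$ \cite{BK1,Lo1}. The period is normalized so that twisting by a line bundle adds its first Chern class \cite[\S5.1]{BPW}. The algebra $\cD_0$ has a graded anti-involution sending $\hbar$ to $-\hbar$ \cite[\S2.3]{Lo1}.

Let $A_\hbar$ be the algebra of $G$-invariants in the homogenized Weyl algebra of $V$. We need the following case of Losev's results \cite[Theorem 3.4 and \S3.6]{Lo2}, namely the case of the symplectic reflection algebra with parameter $c=0$.

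\begin{theorem}[Losev]\label{thm:losev}
Let $\nu=\pm[D]$. The algebra of $\C^*$-finite global sections of $\cD_\nu$ is isomorphic to $A_\hbar$, as a graded quantization of $\C[V]^G$.
\end{theorem}

Both signs are allowed, because $[D]$ and $-[D]$ are conjugate under the longest element of the Namikawa Weyl group.

We pass to the analytic topology. Let $\mathrm{eu}$ be the grading derivation of $\cD_\nu$, normalized by $\mathrm{eu}(\hbar)=\hbar$. Invert $\hbar$ and adjoin a variable $t$ with $[t,a]=\hbar\,\mathrm{eu}(a)$. This gives a sheaf $\cE_\nu$ of formal microdifferential algebras on $Y_0\times\C$, in which $\hbar=\partial_t^{-1}$; see \cite{DK}. The anti-involution of $\cD_0$ extends to $\cE_0$, fixing $t$. So $\cE_0$ represents Kashiwara's algebroid. The next lemma makes explicit a case of the classification in \cite{DP}.

\begin{lemma}\label{lem:twist}
Modules over $\cE_\nu$ are equivalent to modules over $\cE_0$ twisted by a gerbe of class $\exp(\pm2\pi i\nu)$, where the sign depends only on conventions.
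\end{lemma}
\begin{proof}
On a good cover by small Stein sets, choose isomorphisms $\cD_\nu\simeq\cD_0$ that are the identity modulo $\hbar$. The two grading derivations then differ by an inner derivation $\operatorname{ad}f$. So each isomorphism extends to $\cE_\nu\simeq\cE_0$ by $t\mapsto t+\hbar f$.

On an overlap, two of these isomorphisms differ by an automorphism that is the identity on symbols. Such an automorphism is conjugation by an invertible operator $g_{ij}$ of some complex order, unique up to a scalar \cite{Kas,DP}. The orders form a cocycle. Since $H^1(Y_0;\C)=0$, we can make them zero by adding constants to the functions $f$. Then $c_{ijk}=g_{ij}g_{jk}g_{ki}$ is a cocycle of constants, and $\cE_\nu$-modules are $c$-twisted $\cE_0$-modules.

The operator $g_{ij}$ commutes with $\hbar$, so its symbol is a function $\exp(h_{ij})$ on $Y_0$. Modulo $\hbar^2$ it acts on $\cD_0$ by $a\mapsto a+\hbar\{h_{ij},a\}$. By the definition and normalization of the period, the constants $h_{ij}+h_{jk}+h_{ki}$ represent $\pm2\pi i\nu$. Their exponentials are the $c_{ijk}$.
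\end{proof}

\begin{prop}\label{prop:exist}
An admissible kernel exists over a neighborhood of every point of $\mathcal U$.
\end{prop}
\begin{proof}
Choose the sign in Theorem \ref{thm:losev} so that the gerbe in Lemma \ref{lem:twist} is $\beta$. Let $\cD_V$ be the Weyl quantization of $V$. The algebra $A_\hbar$ maps to both $\cD_\nu$ and $\cD_V$. Choose homogeneous generators $a_1,\ldots,a_m$ of $A_\hbar$. Let $\cM$ be the quotient of $\cD_\nu\boxtimes\cD_V^{op}$ by the left ideal generated by the elements $a_i\otimes1-1\otimes a_i$. It is a coherent $G$-equivariant module on $Y_0\times V^-$, and $\cM/\hbar\cM$ is the structure sheaf of $Y_0\times_{V/G}V$.

Over $V^\circ$, both $Y_0$ and $V$ are \'etale over $V/G$. So the identity of $A_\hbar$ extends locally to an isomorphism $\cD_\nu\simeq\cD_V$, and $\cM$ maps onto the corresponding diagonal bimodule. This map is an isomorphism modulo $\hbar$ and its target is flat over $\C[[\hbar]]$. Hence it is an isomorphism.

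The relations defining $\cM$ are homogeneous, so $\mathrm{eu}$ acts on $\cM$. Letting $t$ act as $\hbar\,\mathrm{eu}$ makes $\cM[\hbar^{-1}]$ a coherent microdifferential module supported on $\cL\times\{0\}$. It is therefore holonomic. It is simple on the dense open subset $V^\circ$ of $\cL$, so it is regular. By Lemma \ref{lem:twist} and (P2), it corresponds to a $G$-equivariant perverse kernel $K$, twisted by $\beta$ and supported on $\cL$, which has rank one over $V^\circ$.

Using the trivialization of $\beta$ outside the exceptional locus, we can write the restriction of $K$ over $V^\circ$ as the diagonal kernel tensored with an equivariant local system of rank one on $V^\circ\times S^1$. Since $V^\circ$ is simply connected, this local system is the product of a character of $G$ and a local system on $S^1$. Both factors extend over $\cL\times S^1$. After tensoring with their inverses, $K$ is admissible.

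Finally, the given form $\theta$ differs from the homogeneous primitive by the differential of a function on $V/G$. The resulting change of the coordinate $t$ preserves $\cL\times\{0\}$, and it carries $K$ to an admissible kernel for $\theta$.
\end{proof}

\subsection{Uniqueness and gluing}

\begin{prop}\label{prop:unique}
Let $K$ and $K'$ be admissible kernels over the same chart. There is a unique isomorphism $K\simeq K'$ compatible with their identifications with the diagonal. Moreover, there are no morphisms of negative degree from $K$ to $K'$.
\end{prop}
\begin{proof}
Let $G$ act on the first factor of $V\times V^-$. Then $Y\times V^-$ is a crepant resolution of the quotient, and $K\boxtimes\Delta_{V^-}$ is an admissible kernel for it. Let $\Psi$ be the equivalence given by Theorem \ref{thm:comparison}.

The objects $\Psi(K)$ and $\Psi(K')$ are supported on the union of the graphs of the elements of $G$. Over $V^\circ$ they are identified with each other, and they have rank one and lie in a single degree. So after a common shift both are perverse. The complement of $V^\circ$ has codimension at least two in each graph. By (P1), there are no morphisms of negative degree between them, and the identification over $V^\circ$ extends uniquely, as does its inverse. By uniqueness the extension commutes with the actions of $G$ on both factors. Now apply $\Psi^{-1}$.
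\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop:exist} and \ref{prop:unique}, the local admissible kernels are uniquely isomorphic on overlaps and have no negative self-extensions. So they glue to a kernel $K$ on the product of $Y$ with the orbifold $\mathcal U^-$. The bifunctor $\cB$ is natural for \'etale maps of orbifold charts, and it characterizes $\Psi_K$. Hence the local functors glue to a functor $\Psi_K$ over $\mathcal U$, which is an equivalence by Theorem \ref{thm:comparison}.

In the same way, the diagonal kernels of the charts define an autoequivalence $\Psi_\Delta$ of the microsheaves on the complex contactization of $\mathcal U$. Put $\Theta=\Psi_\Delta^{-1}\Psi_K$. Over the regular locus $K$ is the diagonal kernel, so $\Theta$ is identified with the identity there.

An equivalence of sheaves of categories preserves supports, so $\supp\Theta(H)=\pi(\supp H)$. In particular $\Theta$ and its inverse preserve the condition of being supported in $\{\operatorname{Im}t=0\}$. Since $\pi$ is proper, $\pi_*$ commutes with restriction to $\tau=1$. By \eqref{eq:real} we obtain the required equivalence over $\mathcal U$. We glue it to the identity over the regular locus of $X$.
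\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wrapped}]
The Liouville field of $Y$ lifts that of $\cX$, and $\pi$ is proper. So $\pi^{-1}Z$ is conic and contains the core of $Y$. It is subanalytic and isotropic, as shown in Section \ref{s:transform}. By the statement on supports, $\Theta$ identifies the microsheaves supported on $\pi^{-1}Z\times\{0\}$ with those supported on $Z\times\{0\}$. It therefore identifies their compact objects.

Stop removal is the left adjoint of the inclusion associated with $Z\subset Z'$, and $\Theta$ commutes with these inclusions. A linking disc is the compact object that corepresents a microstalk functor. At points of the regular locus, $\Theta$ commutes with these functors. By Step 1 in the proof of Theorem \ref{thm:comparison}, a microsheaf on $\cX$ with isotropic support vanishes if it vanishes on the regular locus. So these linking discs split-generate $\cW(\cX,Z)$, and hence also $\cW(Y,\pi^{-1}Z;\beta)$.
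\end{proof}

The last argument also proves the assertion made in the introduction. If $H$ is supported in the exceptional locus, then $\Theta(H)$ vanishes on the regular locus. So $\Theta(H)=0$, and $H=0$.

\section{Examples}\label{s:examples}

\subsection{Weinstein four-orbifolds}\label{ss:four}
Let $\cX$ be a real analytic Weinstein orbifold of real dimension four. Suppose that its singular points are isolated, with isotropy groups in $SU(2)$, and that each is the center of a standard $0$-handle, with radial Liouville field. A trivialization of the canonical bundle reduces the structure group to $SU(2)=Sp(1)$, and so gives Maslov data.

Near a singular point, the symplectic form is one of the three K\"ahler forms of the flat hyperk\"ahler structure on $\R^4/\Gamma$. It is therefore the real part of a holomorphic symplectic form for another of the complex structures. The radial Liouville form is the real part of the homogeneous primitive. So $\cX$ satisfies Definition \ref{def:setting}.

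Take the minimal resolution for this second complex structure. It replaces the $0$-handle by a Liouville domain whose core is the ADE configuration of Lagrangian spheres $C_\rho$, that is, by the Milnor fiber. The other handles of $\cX$ are unchanged.

\begin{corollary}
Let $Y$ be obtained from $\cX$ by replacing each singular $0$-handle with the corresponding Milnor fiber, and let $\beta$ be as in \eqref{eq:beta}. For every subanalytic Legendrian stop, the microlocal wrapped Fukaya category of $\cX$ is equivalent to the $\beta$-twisted category of $Y$.
\end{corollary}

Here the attaching Legendrians in the spaces $S^3/\Gamma$ are arbitrary, and $\cX$ need not be a global quotient.

\subsection{Cotangent bundles}
Let $\mathcal N$ be a compact complex orbifold such that $T^*\mathcal N$ has a projective crepant resolution $Y$. Orbifold curves and their symmetric products are examples. With the canonical Maslov data, conic microsheaves on $T^*\mathcal N$ are sheaves on $\mathcal N$ twisted by the gerbe of square roots of $K_{\mathcal N}$ \cite{CKNS1,CKNS2}.

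\begin{corollary}
Let $Z\subset T^*\mathcal N$ be any closed, real conic, subanalytic isotropic set containing the zero section. Then $\cW(Y,\pi^{-1}Z;\beta)$ is equivalent to the category of compact objects among twisted sheaves on $\mathcal N$ with microsupport in $Z$.
\end{corollary}

For instance, let $\mathcal N$ be an aspherical orbifold curve and let $Z$ be the zero section. Then $\cW(Y,\pi^{-1}Z;\beta)$ is the category of perfect modules over a twisted group algebra of $\pi_1^{\mathrm{orb}}(\mathcal N)$. For $\mathcal N=[E/G]$ this is the microlocal counterpart of Lekili's computation \cite{Lek}.

\end{document}
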